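\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Rc}{R_{\rm crit}}
\newcommand{\Ec}{E_{\rm crit}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ot}{\overline{t}}
\newcommand{\otau}{\overline{\tau}}
\newcommand{\head}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}
\newcommand{\fin}{\qquad$\blacktriangle$}

\begin{document}

\begin{center}
{\large\bf UNION SUM AND RELIABILITY FUNCTION: A SHORT PROOF\\
FOR THE GAUSSIAN CHANNEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Burnashev's theorems on the reliability function of the Gaussian
channel are proved, for every signal-to-noise ratio, from two
inequalities. The first says that for any code the union bound is
exponentially tight unless the error exponent is at most its value at
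the critical rate. The second bounds the union sum from below by means
of one Gegenbauer polynomial. No estimate of the code spectrum is
needed.
\end{quotation}

\head{\S\;1. Introduction and main results}

The channel turns an input $x\in\mathbb{R}^n$ into the output $x+\xi$,
where $\xi$ is a standard Gaussian vector. Fix $A>0$. A {\it code} is a
family $x_1,\ldots,x_M\in\mathbb{R}^n$ with $\|x_i\|^2=An$, and
$\rho_{ij}=(x_i,x_j)/(An)$ are its normalized inner products. Let
$P_{\rm e}(R,A,n)$ be the least average error probability of a code
with $M=\lceil e^{Rn}\rceil$ words. The reliability function is
$$
E(R,A)=\limsup_{n\to\infty}\frac1n\ln\frac1{P_{\rm e}(R,A,n)}\,.
$$

Let $\sigma\in(0,1)$ be the root of $A(1-\sigma^2)=4\sigma$, and put
$$
\begin{gathered}
C=\frac12\ln(1+A)\,,\qquad
\Rc=-\frac12\ln(1-\sigma)=\frac12\ln\frac{2+A+\sqrt{A^2+4}}4\,,\\
\Esp(R,A)=\frac{A-bg}2-\ln g+R\,,\qquad
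b=\sqrt{A(1-e^{-2R})}\,,\quad g=\frac{b+\sqrt{b^2+4}}2\,.
\end{gathered}
$$
We write $\Ec=\Esp(\Rc,A)$. Shannon \cite{Sh} proved that $E(0,A)=A/4$
and that
\begin{equation}\label{shannon}
\begin{aligned}
E(R,A)&=\Esp(R,A)\,,&&\Rc\le R\le C\,,\\
E(R,A)&\ge\Ec+\Rc-R\,,&&0<R\le\Rc\,.
\end{aligned}
\end{equation}
What remains is to bound $E(R,A)$ from above for $0<R\le\Rc$.

Ashikhmin, Barg and Litsyn \cite{ABL} approached this problem through
the code spectrum. They showed that a large code has many pairs of
words at some small distance, and then added up the error probabilities
of those pairs. The second step is delicate, because the error events
overlap. In \cite{ABL,Bur00} it was justified under restrictions on $R$
and $A$. Barg and McGregor \cite{BM} observed that, for a bounded range
of $A$, the resulting bound meets Shannon's lower bound below $\Rc$.
Ben-Haim and Litsyn \cite{BHL} sharpened the spectrum estimate by
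passing to spherical caps. The two theorems below, which cover all $A$,
are due to Burnashev \cite[Theorems 1 and 2]{Bur07}. Our purpose is to
give them a short and complete proof.

For $t\ge0$ define the increasing functions
$$
R(t)=(1+t)\ln(1+t)-t\ln t\,,\qquad
\tau(t)=\frac{2\sqrt{t(1+t)}}{1+2t}\,.
$$
Let $t_R$ solve $R(t_R)=R$, and put $\tau_R=\tau(t_R)$. Let $\ot_1$
solve $\tau(\ot_1)=\sigma$, and put $\oR_1=R(\ot_1)$. (In \cite{Bur07}
the number $\sigma$ is called $\otau_1$.) Then (see Appendix)
\begin{equation}\label{crit}
\Ec=\frac{\sigma}{1+\sigma}-\frac12\ln(1+\sigma)\,,\qquad
\oR_1<\Rc\,.
\end{equation}

\medskip

{T h e o r e m\; 1}. {\it For every $A>0$,
\begin{equation}\label{th1a}
E(R,A)=\begin{cases}
\Ec+\Rc-R\,,&\oR_1\le R\le\Rc\,,\\
\Esp(R,A)\,,&\Rc\le R\le C\,,
\end{cases}
\end{equation}
and}
\begin{equation}\label{th1b}
E(R,A)\le\frac{A(1-\tau_R)}4+\ln(1+2t_R)-R\,,\qquad 0\le R\le\oR_1\,.
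\end{equation}

\medskip

For large $A$ more is true. Let $\ot_2\approx0.061176$ be the
stationary point of the function $(1-\tau(t))e^{2R(t)}$, and set
$$
\begin{gathered}
\oR_2=R(\ot_2)\,,\qquad \otau_2=\tau(\ot_2)\,,\qquad
a=(1-\otau_2)e^{2\oR_2}\approx0.8717\,,\\
\oR_3=\Rc+\frac12\ln a\,,\qquad
A_0=\frac{4\otau_2}{1-\otau_2^{\,2}}\approx2.288\,.
\end{gathered}
$$
The condition $A>A_0$ means that $\otau_2<\sigma$. It implies
$\oR_2<\oR_1$ and $\oR_2<\oR_3$.

\medskip

{T h e o r e m\; 2}. {\it Let $A>A_0$. Then the first line of}
(\ref{th1a}) {\it holds for all $\oR_3\le R\le\Rc$. The bound}
(\ref{th1b}) {\it holds for $0<R\le\oR_2$, and}
\begin{equation}\label{th2}
E(R,A)\le\frac{Aae^{-2R}}4-\frac12\ln\left(2-ae^{-2R}\right)
-\frac12\ln a\,,\qquad\oR_2\le R\le\oR_3\,.
\end{equation}

\medskip

We replace the spectrum by a single number, the {\it union sum}
\begin{equation}\label{defU}
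U=\frac1M\sum_{i\ne j}e^{-\|x_i-x_j\|^2/8}
=\frac1M\sum_{i\ne j}e^{-An(1-\rho_{ij})/4}\,.
\end{equation}
It is the usual Bhattacharyya upper bound for the error probability.
Proposition 1 shows that the maximal error probability of any code is
at least $e^{-o(n)}\min\{U,e^{-n\Ec}\}$. This settles the question of
overlaps in one step, and it is the main new point. Proposition 2
bounds $U$ from below. Theorem 1 then takes a few lines, and theorem 2
takes one more averaging.

Apart from (\ref{shannon}), we use only Stam's inequality and textbook
properties of Gegenbauer polynomials. The following parts of the
argument in \cite{Bur07} are not needed: the spectrum bound with its
asymptotics of Jacobi polynomials, the ``cleaning'' of the output
space, Rankin's bound, the straight-line bound, and the minimax problem
behind theorem 2.

{\it Remark} 1. Proposition 3 of \cite{Bur07} amounts to the inequality
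$P_{\rm e}\ge Ue^{-o(n)}$, stated with no condition on the code. In
that generality it cannot hold: if $\rho_{ij}\ge1-2R/A$ for all $i,j$,
then $U\ge(M-1)e^{-Rn/2}$ is exponentially large. The second term in
our minimum takes care of such codes, and it costs nothing for
$R\le\Rc$. Thus both theorems hold exactly as stated in \cite{Bur07}.

Propositions 1 and 2 occupy \S\,2 and \S\,3, and the theorems are
deduced in \S\,4 and \S\,5. The Appendix checks three elementary
formulas.

\head{\S\;2. Error probability and union sum}

Let $m(y)$ be the index of the codeword nearest to $y$, with ties
resolved in favour of the least index. This is an optimal decoder. Its
maximal error probability is
$$
\varepsilon=\max_i\Pb\{m(x_i+\xi)\ne i\}\,.
$$
We shall use Stam's inequality \cite{Stam}; for its $n$-dimensional
form see \cite{DCT}. If $q$ is a smooth positive probability density on
$\mathbb{R}^n$ with finite second moment and finite Fisher information
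$\mathcal{F}(q)$, then
\begin{equation}\label{stam}
h(q)=-\int q\ln q\ \ge\ \frac n2\ln\frac{2\pi en}{\mathcal{F}(q)}\,,
\qquad \mathcal{F}(q)=\int q\,\|\nabla\ln q\|^2\,.
\end{equation}
It will be applied only to finite mixtures of Gaussian densities.

\medskip

{P r o p o s i t i o n \,1}. {\it For every code with $M\ge2$ words,
$$
\varepsilon\ge e^{-O(n^{3/4})}\min\left\{U,\,e^{-n\Ec}\right\},
\qquad n\to\infty\,,
$$
where the implied constant depends only on $A$.}

\medskip

{P r o o f}. Draw an ordered pair $(I,J)$ of distinct indices, giving
the pair $(i,j)$ the probability $e^{-\|x_i-x_j\|^2/8}/(MU)$. Add
independent noise to the midpoint of the two codewords:
$$
Y=\frac{x_I+x_J}2+\xi\,.
$$
Let $\psi_i(y)=(2\pi)^{-n/4}e^{-\|y-x_i\|^2/4}$, so that $\psi_i^2$ is
the output density for the input $x_i$. By the parallelogram law,
$(I,J,Y)$ has the joint density
\begin{equation}\label{joint}
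\frac{\psi_i(y)\psi_j(y)}{MU}\,,\qquad i\ne j\,.
\end{equation}
It is symmetric in $i$ and $j$. Put
$$
\eta=\Pb\{m(Y)=J\}=\Pb\{m(Y)=I\}\,.
$$

{C a s e } $\eta\ge n^{-1/4}$. The maximal error probability is at
least the average one, so by (\ref{joint})
$$
\varepsilon\ge\frac1M\int\sum_{i\ne m(y)}\psi_i^2(y)\,dy
=U\,\Ex\left[\frac{\psi_I(Y)}{\psi_J(Y)}\,
\mathbf{1}\{m(Y)=J\}\right].
$$
The variable $\ln[\psi_I(Y)/\psi_J(Y)]=(x_I-x_J,\xi)/2$ has second
moment at most $An$. Hence its conditional mean given $m(Y)=J$ is at
least $-\sqrt{An}/\eta$. Jensen's inequality gives
$$
\varepsilon\ge U\eta\,e^{-\sqrt{An}/\eta}\ge Ue^{-O(n^{3/4})}\,.
$$

{C a s e } $\eta<n^{-1/4}$. Now $Y$ is almost always decoded wrongly
when it is regarded as an output for the input $x_I$. We show that its
law is not too far from the true output law. Define
$$
Z=\Ex[x_J\mid I,Y]\,,\qquad
\rho=\frac{\Ex(x_I,x_J)}{An}\,,\qquad
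\zeta=\frac{\Ex\|Z\|^2}{An}\,.
$$

{\it Step} 1: {\it $\zeta$ is close to $\rho$.} Let
$w_l=\psi_l(Y)/\sum_k\psi_k(Y)$ and $\bar x=\sum_lw_lx_l$. Both depend
on $Y$ only. Given $(I,Y)$, the index $J$ takes a value $l\ne I$ with
probability $w_l/(1-w_I)$. Therefore $Z-\bar x=w_I(Z-x_I)$. Moreover,
if $I\ne m(Y)$, then $w_I\le w_{m(Y)}\le\Pb\{J=m(Y)\mid I,Y\}$, and so
$\Ex w_I\le2\eta$. By symmetry,
$\Ex(Z-x_I,\bar x)=\Ex(x_J-x_I,\bar x)=0$. Consequently
$$
An(\zeta-\rho)=\Ex(Z-x_I,Z)=\Ex(Z-x_I,Z-\bar x)
=\Ex\left[w_I\|Z-x_I\|^2\right].
$$
Since $\|Z-x_I\|^2\le4An$, this yields
\begin{equation}\label{zeta}
\rho\le\zeta\le\rho+8\eta\,.
\end{equation}

{\it Step} 2: {\it $\rho$ is almost at least $\sigma$.} We have
$$
\Ex(Z,Y)=\Ex(x_J,Y)=\frac{An(1+\rho)}2\,,\qquad
\Ex\|Y\|^2=n+\frac{An(1+\rho)}2\,.
$$
The Cauchy--Schwarz inequality gives
$A(1+\rho)^2\le\zeta\,[4+2A(1+\rho)]$. By (\ref{zeta}) this becomes
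$A(1-\rho^2)\le4\rho+O(\eta)$. Now
$4\rho-A(1-\rho^2)=A(\rho-\sigma)(\rho+1/\sigma)$, and the last factor
is at least $1/\sigma-1>0$. Thus $\rho\ge\sigma-O(\eta)$, that is,
\begin{equation}\label{u}
u:=\frac{A(1-\rho)}4\le\frac{\sigma}{1+\sigma}+O(\eta)\,.
\end{equation}

{\it Step} 3: {\it change of measure.} Let $q_i$ be the density of $Y$
given $I=i$. Differentiating this Gaussian mixture, we find
$\nabla\ln q_I(Y)=-\Ex[\xi\mid I,Y]$. Also
$\xi-\Ex[\xi\mid I,Y]=(Z-x_J)/2$. Hence
$$
\Ex\,\mathcal{F}(q_I)=n-\frac14\,\Ex\|x_J-Z\|^2
=n\left[1-\frac{A(1-\zeta)}4\right]\le n(1-u+2A\eta)\,.
$$
Let $\Delta$ be the Kullback--Leibler divergence of the law of $(I,Y)$
from that of $(I,x_I+\xi)$. We have $\Ex\|Y-x_I\|^2=n+2nu$, so
(\ref{stam}) and Jensen's inequality give
$$
\Delta=\frac n2\ln(2\pi)+\frac12\,\Ex\|Y-x_I\|^2-\Ex\,h(q_I)
\le n\left[u+\frac12\ln(1-u+2A\eta)\right].
$$
The function $u+\frac12\ln(1-u)$ increases on $[0,1/2]$. By
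(\ref{crit}), its value at the point $\sigma/(1+\sigma)<1/2$ is exactly
$\Ec$. So (\ref{u}) implies $\Delta\le n[\Ec+O(\eta)]$.

The event $\{(i,y):m(y)\ne i\}$ has probability $1-\eta$ under the
first law and at most $\varepsilon$ under the second. By the data
processing inequality, $(1-\eta)\ln(1/\varepsilon)\le\Delta+\ln2$.
Therefore $\ln(1/\varepsilon)\le n\Ec+O(n^{3/4})$. \fin

\medskip

{\it Remark} 2. Outputs near the midpoint of two codewords are also the
ones used in \cite{Bur07}, and step 2 is an averaged counterpart of
lemma 1 of that paper. The last paragraph of the proof is the standard
change of measure from Haroutunian's proof of the sphere-packing bound
\cite{Har}.

\head{\S\;3. Union sum and code size}

Let $\mu$ be the law of a coordinate of a uniform random point of the
unit sphere $S^{n-1}$, $n\ge3$. Its density is proportional to
$(1-x^2)^{(n-3)/2}$, and (see Appendix)
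\begin{equation}\label{cap}
\frac1{2n}\,(1-b^2)^{(n-1)/2}\le\mu([b,1])\le(1-b^2)^{(n-1)/2}\,,
\qquad0\le b\le1\,.
\end{equation}
Let $p_0,p_1,\ldots$ be the orthonormal polynomials of $\mu$ with
positive leading coefficients, i.e.\ the normalized Gegenbauer
polynomials. They satisfy \cite[Chapters 5, 6 and 9]{AAR}
\begin{gather}
(1-x^2)p_l''-(n-1)xp_l'+l(l+n-2)p_l=0\,,\label{ode}\\
xp_l=\alpha_{l+1}p_{l+1}+\alpha_lp_{l-1}\,,\qquad
\alpha_l^2=\frac{l(l+n-3)}{(2l+n-2)(2l+n-4)}\,.\label{rec}
\end{gather}
Call a polynomial $f$ {\it positive definite} if $f((u,v))$ is a
positive semidefinite kernel on $S^{n-1}$. Sums and products of such
polynomials are again positive definite. By the addition theorem, each
$p_l$ is positive definite, and $p_l(1)^2$ is the dimension of the
space of spherical harmonics of degree $l$. In particular,
\begin{equation}\label{dim}
\sum_{l=0}^kp_l(1)^2\le\binom{n+k}k\le e^{nR(k/n)}\,.
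\end{equation}
If $f$ is positive definite and $u_1,\ldots,u_N\in S^{n-1}$, then
\begin{equation}\label{delsarte}
\sum_{i,j}f((u_i,u_j))\ge N^2\int f\,d\mu\,.
\end{equation}
To see this, apply the kernel to the signed measure
$\sum_i\delta_{u_i}-N\omega$, where $\omega$ is the uniform probability
measure on the sphere.

\medskip

{P r o p o s i t i o n \,2}. {\it Let $t>0$, $\tau=\tau(t)$ and
$\kappa\ge\tau/(1-\tau^2)$. There are positive numbers
$c_n\ge(1-\tau^2)^{n/2}e^{-o(n)}$ and $L_n\le e^{nR(t)+o(n)}$,
depending only on $n,t,\kappa$, such that for large $n$, any $N\ge0$
and any $u_1,\ldots,u_N\in S^{n-1}$}
$$
\sum_{i\ne j}e^{\kappa n[(u_i,u_j)-\tau]}\ge c_nN(N-L_n)\,.
$$

\medskip

{P r o o f}. Let $k=\lfloor tn\rfloor$, and let
$\lambda>\lambda_1>\ldots>\lambda_k$ be the zeros of $p_{k+1}$. Then
(see Appendix)
\begin{equation}\label{zero}
\lambda=\tau+o(1)\,.
\end{equation}
Define
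$$
\begin{gathered}
K(x)=\frac{p_{k+1}(x)}{p_{k+1}'(\lambda)(x-\lambda)}
=\prod_{l=1}^k\left(1+\frac{x-\lambda}{\lambda-\lambda_l}\right),\\
\beta=\frac{(n-1)\lambda}{1-\lambda^2}\,,\qquad
f(x)=[1+\beta(x-\lambda)]\,K(x)^2\,.
\end{gathered}
$$

We first bound the sum of the values of $f$ from below. By the
Christoffel--Darboux formula, $K$ is a positive multiple of
$\sum_{l\le k}p_l(\lambda)p_l$. The zeros of consecutive polynomials
interlace, so $p_l(\lambda)>0$ for $l\le k$. Thus $K$ is positive
definite, and so is $f=K^2+\beta Kp_{k+1}/p_{k+1}'(\lambda)$. Since $K$
is orthogonal to $p_{k+1}$, we have $\int f\,d\mu=\|K\|^2$, the norm
being that of $L^2(\mu)$. Expanding $K$ in $p_0,\ldots,p_k$ and using
the Cauchy--Schwarz inequality with (\ref{dim}), we get
$f(1)\le L_n\|K\|^2$, where $L_n=(1+\beta)e^{nR(t)}$. So
(\ref{delsarte}) gives
\begin{equation}\label{lower}
\sum_{i\ne j}f((u_i,u_j))\ge\|K\|^2N(N-L_n)\,.
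\end{equation}
Moreover, $K\ge1$ on $[\lambda,1]$. Hence
$\|K\|^2\ge\mu([\lambda,1])\ge(1-\tau^2)^{n/2}e^{-o(n)}$, by
(\ref{cap}) and (\ref{zero}).

Next we bound $f$ from above. Equation (\ref{ode}) at the point
$\lambda$ reads
\begin{equation}\label{stieltjes}
\sum_{l=1}^k\frac1{\lambda-\lambda_l}
=\frac{p_{k+1}''(\lambda)}{2p_{k+1}'(\lambda)}=\frac\beta2\,.
\end{equation}
If $x<\lambda-1/\beta$, then $f(x)\le0$. If
$\lambda-1/\beta\le x\le1$, then by (\ref{stieltjes}) every factor of
$K(x)$ is positive, and the inequality $1+z\le e^z$ gives
$K(x)^2\le e^{\beta(x-\lambda)}$. In this range $x\ge\tau-o(1)$, while
$\beta=n\tau/(1-\tau^2)+o(n)$. Therefore
$$
f(x)\le e^{\kappa n(x-\tau)+o(n)}\qquad\mbox{uniformly on }[-1,1]\,.
$$
Inserting this into (\ref{lower}) finishes the proof. \fin

\medskip

{\it Remark} 3. Polynomials of the type of $f$ go back to Kabatiansky
and Levenshtein \cite{KL}. Their use for counting close pairs is the
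idea of \cite{ABL}, and bounding an energy by a positive definite
minorant is Yudin's method \cite{Yud}. The identity (\ref{stieltjes})
is Stieltjes' classical relation between the zeros. Here it replaces
all asymptotic analysis of the values of the polynomial.

\head{\S\;4. Proof of theorem 1}

All the bounds to be proved are expressed through the function
$$
\Phi(\rho)=\frac{A(1-\rho)}4-\frac12\ln(1-\rho^2)\,.
$$
For $0\le\rho\le\sigma$ we have $\rho/(1-\rho^2)\le A/4$, so $\Phi$
decreases on $[0,\sigma]$. By (\ref{crit}), $\Phi(\sigma)=\Ec+\Rc$.

\medskip

{L e m m a \,1}. {\it Let $0<R\le\Rc$ and $0<\rho\le\sigma$. Suppose
that every sequence of codes with $M=e^{Rn+o(n)}$ satisfies
\begin{equation}\label{goal}
U\ge e^{-n[\Phi(\rho)-R]-o(n)}\,.
\end{equation}
Then $E(R,A)\le\Phi(\rho)-R$.}

\medskip

{P r o o f}. Take a code with $\lceil e^{Rn}\rceil$ words and average
error probability $P_{\rm e}$ under the decoder $m$. At least half of
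its words have error probability at most $2P_{\rm e}$. Delete the
others. The remaining decoding regions can only grow, so the new code
has $\varepsilon\le2P_{\rm e}$. Apply proposition 1 and (\ref{goal}) to
it, and note that $\Phi(\rho)-R\ge\Phi(\sigma)-\Rc=\Ec$. \fin

\medskip

Now let $0<R\le\Rc$ and $0<t<\min\{t_R,\ot_1\}$. Then
$\tau=\tau(t)<\sigma$, so proposition 2 applies with $\kappa=A/4$ to
the vectors $u_i=x_i/\sqrt{An}$. Since $R(t)<R$, we have $L_n=o(M)$,
and (\ref{defU}) gives
$$
U\ge e^{-An(1-\tau)/4}\,c_n(M-L_n)\ge e^{-n[\Phi(\tau)-R]-o(n)}\,.
$$
Apply lemma 1 and let $t\uparrow\min\{t_R,\ot_1\}$. The result is
$$
E(R,A)\le\Phi(\min\{\tau_R,\sigma\})-R\,,\qquad0<R\le\Rc\,.
$$
For $R\le\oR_1$ this is (\ref{th1b}), because
$1-\tau_R^2=(1+2t_R)^{-2}$. For $R\ge\oR_1$ the right-hand side equals
$\Ec+\Rc-R$, which is the lower bound in (\ref{shannon}). The cases
$R=0$ and $R\ge\Rc$ are Shannon's results quoted in \S\,1. \fin

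\head{\S\;5. Proof of theorem 2}

As in \cite{KL,BHL,Bur07}, the gain comes from subcodes lying in
spherical caps. We apply proposition 2 inside a random cap and average.

\medskip

{P r o p o s i t i o n \,3}. {\it Let $t>0$ and
$\tau=\tau(t)<\rho\le\sigma$. Put $s=(1-\rho)/(1-\tau)$, and suppose
that $R+\frac12\ln s>R(t)$. Then} (\ref{goal}) {\it holds for every
sequence of codes with $M=e^{Rn+o(n)}$.}

\medskip

{P r o o f}. Let $u_i=x_i/\sqrt{An}$, let $z$ be uniform on $S^{n-1}$,
and put
$$
T=\left\{i:(u_i,z)\ge\sqrt{1-s}\right\},\qquad N=|T|\,.
$$
By (\ref{cap}), $\Ex N=Ms^{n/2}e^{o(n)}$. This is exponentially larger
than $e^{nR(t)}$.

If $i,j\in T$, then $(u_i+u_j,z)\ge2\sqrt{1-s}$, while
$\|u_i+u_j\|^2=2(1+\rho_{ij})$. This is impossible for $\rho_{ij}=-1$,
and otherwise (\ref{cap}) gives
$$
\Pb\{i,j\in T\}\le\max\{\chi(\rho_{ij}),0\}^{(n-1)/2}\,,\qquad
\chi(x)=1-\frac{2(1-s)}{1+x}\,.
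$$
We have
$$
\chi(\rho)=\frac{s(1+\tau)}{1+\rho}\,,\qquad
\gamma:=\frac{\chi'(\rho)}{2\chi(\rho)}
=\frac1{2s(1+\tau)}-\frac1{2(1+\rho)}\,.
$$
Since $\chi$ is concave,
$\chi(x)\le\chi(\rho)[1+2\gamma(x-\rho)]
\le\chi(\rho)e^{2\gamma(x-\rho)}$. Thus
\begin{equation}\label{pair}
\Pb\{i,j\in T\}\le\chi(\rho)^{n/2}e^{\gamma n(\rho_{ij}-\rho)+O(1)}\,.
\end{equation}

For $i\in T$ the vector $(u_i-\sqrt{1-s}\,z)/\sqrt s$ has norm at most
$1$. Append one coordinate to make it a unit vector
$v_i\in\mathbb{R}^{n+1}$. This does not decrease distances, so
$1-(v_i,v_j)\ge(1-\rho_{ij})/s$, that is,
$$
(v_i,v_j)-\tau\le\frac{\rho_{ij}-\rho}s\,.
$$
Take $\kappa=s(A/4-\gamma)$. Then $\kappa\ge\tau/(1-\tau^2)$, because
$$
\frac{\tau}{s(1-\tau^2)}+\gamma
=\frac1{2(1-\rho)}-\frac1{2(1+\rho)}
=\frac{\rho}{1-\rho^2}\le\frac A4\,.
$$
So proposition 2, in dimension $n+1$, gives for every $z$
$$
\sum_{i,j\in T,\ i\ne j}e^{(A/4-\gamma)(n+1)(\rho_{ij}-\rho)}
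\ge c_{n+1}N(N-L_{n+1})\,.
$$
Average over $z$, using (\ref{pair}) on the left and
$\Ex N^2\ge(\Ex N)^2$ on the right. We obtain
$$
\chi(\rho)^{n/2}\sum_{i\ne j}e^{An(\rho_{ij}-\rho)/4}
\ge(1-\tau^2)^{n/2}M^2s^ne^{-o(n)}\,.
$$
As $(1-\tau^2)s^2/\chi(\rho)=1-\rho^2$, this is (\ref{goal}). \fin

\medskip

Let $A>A_0$. For $R\le\oR_2$ the claim of theorem 2 is contained in
theorem 1, and at $R=\oR_2$ the bounds (\ref{th1b}) and (\ref{th2})
coincide. So let $\oR_2<R\le\Rc$, and take $t=\ot_2$. The hypotheses of
proposition 3 hold for every $\rho$ in the nonempty interval
$$
\otau_2<\rho<\rho^*:=\min\left\{1-ae^{-2R},\,\sigma\right\}.
$$
Applying lemma 1 and letting $\rho\uparrow\rho^*$, we get
$E(R,A)\le\Phi(\rho^*)-R$. If $R\le\oR_3$, then $\rho^*=1-ae^{-2R}$,
and this is (\ref{th2}). If $R\ge\oR_3$, then $\rho^*=\sigma$, and the
bound equals the lower bound in (\ref{shannon}). \fin

\bigskip

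\hfill{\large\sl APPENDIX}

\medskip

{P r o o f \, o f \, f o r m u l a \, (\ref{crit}).} We have
$A=4\sigma/(1-\sigma^2)$. At $R=\Rc$ the quantities in the definition
of $\Esp$ are $b=2\sigma/\sqrt{1-\sigma^2}$ and
$g=\sqrt{(1+\sigma)/(1-\sigma)}$. Hence
$$
\Ec=\frac{2\sigma}{1-\sigma^2}-\frac{\sigma}{1-\sigma}
-\frac12\ln\frac{1+\sigma}{1-\sigma}-\frac12\ln(1-\sigma)
=\frac{\sigma}{1+\sigma}-\frac12\ln(1+\sigma)\,.
$$
For $t>0$ put $x=\sqrt{t/(1+t)}\in(0,1)$. Then $1+t=1/(1-x^2)$ and
$1-\tau(t)=(1-x)^2/(1+x^2)$. The inequality $\ln y\le(y-1)/\sqrt y$,
$y\ge1$, gives $t\ln(1+1/t)\le x$. Therefore
$$
R(t)+\frac12\ln(1-\tau(t))\le x-\ln(1+x)-\frac12\ln(1+x^2)
=\int_0^x\left(\frac y{1+y}-\frac y{1+y^2}\right)dy<0\,.
$$
For $t=\ot_1$ this says that $\oR_1<\Rc$. \fin

\medskip

{P r o o f \, o f \, f o r m u l a \, (\ref{cap}).} The density of
$\mu$ is $B_n(1-x^2)^{(n-3)/2}$ with $B_n\ge1/2$. For the lower bound,
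multiply it by $x\le1$ and integrate over $[b,1]$. For the upper bound,
substitute $1-x^2=(1-b^2)(1-y^2)$, $0\le y\le1$. Then $y\le x$, so
$dx\le(1-b^2)\,dy$ and
$\mu([b,1])\le(1-b^2)^{(n-1)/2}\mu([0,1])$. \fin

\medskip

{P r o o f \, o f \, f o r m u l a \, (\ref{zero}).} By (\ref{rec}),
$\lambda$ is the largest eigenvalue of the symmetric tridiagonal matrix
with zero diagonal and off-diagonal entries $\alpha_1,\ldots,\alpha_k$.
Also $2\alpha_l=\tau(l/n)+o(1)$ uniformly in $l\le k$. The row sums
give $\lambda\le\tau(t)+o(1)$. The Rayleigh quotient of the indicator
vector of the last $\lfloor\sqrt n\rfloor$ coordinates gives
$\lambda\ge\tau(t)-o(1)$. \fin

\end{document}
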